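\documentclass{article}
\usepackage{latexsym,amssymb,amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\e}{{\rm e}}
\newcommand{\dz}{\,{\rm d}z}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{A short proof of the Halburd--Wang theorem\\ on Hayman's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Halburd and Wang classified the admissible meromorphic solutions of
$ww''-(w')^2=\alpha(z)w+\beta(z)w'+\gamma(z)$ for arbitrary meromorphic
coefficients. We give a short proof of their theorem in full generality.
Either a solution satisfies a first-order linear equation with small
coefficients, or a factorisation of the differentiated equation leads to a
homogeneous $2\times2$ linear system with constant coefficients. No series
coefficients are computed, no nonlinear equation is integrated, and the
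Hayman--Miles theorem is not needed. The proof also shows that three entries
of the original list are redundant.
\end{abstract}

\section{Introduction}
A differential equation whose general solution is branched may still have
some solutions that are meromorphic in the plane. One way to find them is to
use Nevanlinna theory to show that they must satisfy a second, simpler
equation. The work that remains is least when this second equation is linear.

We apply this principle to Hayman's equation
\begin{equation}
\label{he}
ww''-w'^2=\alpha(z)w+\beta(z)w'+\gamma(z),
\end{equation}
whose coefficients are meromorphic in $\mathbb{C}$. For a non-constant
meromorphic function $w$, let $T(r,w)$ be its Nevanlinna characteristic, and
write $S(r,w)$ for any quantity that is $o(T(r,w))$ as $r\to\infty$ off a set
of finite linear measure. Such a solution $w$ is called {\em admissible} if
\begin{equation}
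\label{admissible}
T(r,\alpha)+T(r,\beta)+T(r,\gamma)=S(r,w).
\end{equation}
Our purpose is to give a simpler proof of the following result.

\begin{theorem}[Halburd and Wang \cite{hw}]
\label{mainthm}
For every admissible meromorphic solution $w$ of Eq.~\eqref{he}, at least one
of the following holds, with suitable constants $c_1$, $c_2$, $k_1$, $k_2$.
\begin{enumerate}
\item\label{concA}
$\beta\equiv\gamma\equiv0$, $\alpha\equiv k_1\ne0$, and either
$w=\frac{k_1}{c_1^2}\{1+\cosh(c_1z+c_2)\}$ or $w=-\frac{k_1}2(z+c_2)^2$.
\item\label{concB}
$\gamma\equiv0$, $\beta\not\equiv0$, $\alpha\equiv-k_1\beta$ and
$w=c_1\e^{k_1z}$.
\item\label{concC}
$\gamma\equiv\alpha+\beta'\equiv0$ and
$w=\e^{c_1z}\{c_2-\int\beta\e^{-c_1z}\dz\}$.
\item\label{concD}
$\gamma\not\equiv0$ and $w=\e^{k_1z}\{c_1+\int h\e^{-k_1z}\dz\}$, where $h$ is
meromorphic, $h^2+\beta h+\gamma=0$ and $h'-k_1h=\alpha+k_1\beta$.
\item\label{concE}
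$\gamma\not\equiv0$, the function $A=\{\beta(\alpha+\beta')-\gamma'\}/\gamma$
is constant, and one of the following holds.
\begin{enumerate}
\item
$A=0$, $k_1\ne0$, $k_1^2\beta+\beta''+2\alpha'=0$,
$$
k_2^2=\frac1{k_1^2}\left\{\frac{(\beta'+2\alpha)^2}{4k_1^2}
+\gamma-\frac{\beta^2}4\right\}\ne0,
$$
and $w=\pm k_2\cosh(k_1z+c_1)+\frac{\beta'+2\alpha}{2k_1^2}$.
\item
$k_1^2=(\frac12A\beta-\beta'-2\alpha)^2/(\beta^2-4\gamma)\ne0$ and
$$
w=c_1\e^{(-A/2\pm k_1)z}
-\frac1{2k_1^2}\left(\frac{A\beta}2-\beta'-2\alpha\right).
$$
\item
$\beta\equiv0$, both $\alpha$ and $\gamma$ are non-zero constants, and
$w=-\frac\alpha2(z+c_1)^2-\frac\gamma{2\alpha}$.
\item
$A=0$, $k_1^2=\frac14\beta^2-\gamma\ne0$ and
$w=\pm k_1z+c_1-\frac12\int\beta\dz$.
\item
$\gamma\equiv\frac14\beta^2$ and
$w=\e^{-Az/2}\{c_1-\frac12\int\beta\e^{Az/2}\dz\}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

We will prove slightly more: {\em the theorem remains true when parts
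\ref{concE}(b), \ref{concE}(d) and \ref{concE}(e) are deleted}. Note that in
part \ref{concE}(a) the first three conditions already force the expression
for $k_2^2$ to be constant, since the derivative of the quantity in braces is
then $\gamma'-\beta(\alpha+\beta')=-A\gamma=0$.

Interest in Eq.~\eqref{he} goes back to Hayman \cite{hayman96}, who asked
whether every entire solution of
$ff''-f'^2=\kappa_0+\kappa_1f+\kappa_2f'+\kappa_3f''$ has finite order when
the $\kappa_j$ are rational. The shift $w=f-\kappa_3$ brings this equation to
the form \eqref{he} with rational coefficients. Chiang and Halburd \cite{ch}
treated constant coefficients by Wiman--Valiron theory and local series
analysis; see \cite{cnw} for further references. The general answer is a
consequence of Theorem \ref{mainthm}.

\begin{corollary}[Halburd and Wang \cite{hw}]
When the coefficients of Eq.~\eqref{he} are rational, its transcendental
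meromorphic solutions have order one and finite type.
\end{corollary}

\noindent
Such solutions are admissible, and the claim is clear in parts \ref{concA},
\ref{concE}(a) and \ref{concE}(c). In parts \ref{concB}--\ref{concD} we have
$w'-kw=h$, where $k$ is constant and $h$, being a meromorphic root of
$h^2+\beta h+\gamma=0$, is rational. So $w$ has finitely many poles.
Subtracting their principal parts leaves an entire function $u$ for which
$u'-ku$ is a polynomial. Hence $w$ is the sum of $c\e^{kz}$ and a rational
function, and $ck\ne0$ because $w$ is transcendental.

The proof of Theorem \ref{mainthm} in \cite{hw} is divided according to which
coefficients vanish identically. Auxiliary functions of small growth are built
from the Taylor coefficients of $w$ at its zeros, and the resulting
first-order equations, several of them nonlinear, are solved in eight final
cases. The last of these uses a theorem of Hayman and Miles \cite{hm}
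comparing $T(r,f)$ with $T(r,f')$. The same method has been extended to
equations with additional terms in $ww'$ and $w^2$ \cite{zgz,zhang}.

The proof below has three final cases. It takes several ingredients from
\cite{hw}, all of which are derived again here: the functions $A$ and $g$ for
$\gamma\not\equiv0$, the identities \eqref{compat} and \eqref{square}, the
exceptional set $\Phi$ with the estimates for $w'/w$ and $1/w$, the
substitution in Case 1, and the use of the growth of $\e^{Az}$ to force $A=0$.
The simplification comes from three changes. We first dispose of all solutions
of first-order linear equations with small coefficients, by a single
calculation. For the other solutions, the factorisation \eqref{factor}
replaces the series expansions and yields one auxiliary function that serves
whether or not $\gamma\equiv0$. Finally, the linear system \eqref{system}
replaces the nonlinear integrations.

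\section{Proof of Theorem \ref{mainthm}}
We use the standard notation and elementary inequalities of Nevanlinna theory
\cite{hayman64,laine}. The only theorems required are the First Fundamental
Theorem, $T(r,1/f)=T(r,f)+O(1)$, and the Lemma on the Logarithmic Derivative,
$m(r,f^{(j)}/f)=S(r,f)$ for $j\ge1$, both valid for any non-constant
meromorphic $f$. They imply that the set $\cS$ of meromorphic functions $f$
with $T(r,f)=S(r,w)$ is a field closed under differentiation. Its elements are
called {\em small}. It contains $\alpha$, $\beta$, $\gamma$ and the constants,
but not $w$.

\medskip

\noindent{\bf Case 1:} $1$, $w$, $w'$ are linearly dependent over $\cS$.\\
Since $w\notin\cS$, we have $w'=kw+h$ with $k,h\in\cS$, and Eq.~\eqref{he}
reads
$$
k'w^2+(h'-kh-\alpha-k\beta)w=h^2+\beta h+\gamma.
$$
If $k'\not\equiv0$, this gives $2T(r,w)\le T(r,w)+S(r,w)$, which is absurd. So
$k$ is constant and, again because $w\notin\cS$,
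$$
h'-kh=\alpha+k\beta,\qquad h^2+\beta h+\gamma=0.
$$
Also $(w\e^{-kz})'=h\e^{-kz}$. For $\gamma\not\equiv0$ this is part
\ref{concD}. For $\gamma\equiv0$ we have $h(h+\beta)=0$. If $h\equiv-\beta$,
then $\alpha+\beta'\equiv0$ and we obtain part \ref{concC}. Otherwise
$h\equiv0\not\equiv\beta$ and $\alpha\equiv-k\beta$, which is part
\ref{concB}.

\medskip

\noindent{\bf Case 2:} $1$, $w$, $w'$ are linearly independent over $\cS$.\\
In other words,
\begin{equation}
\label{indep}
a,\ b,\ aw'+bw\in\cS\quad\Longrightarrow\quad a\equiv b\equiv0.
\end{equation}
With $v=w'+\beta$ and $\delta=\alpha+\beta'$, Eq.~\eqref{he} takes the
Wronskian form
\begin{equation}
\label{wronskian}
wv'-w'v=\delta w+\gamma.
\end{equation}
Let $\Phi$ consist of the zeros and poles of those of $\alpha$, $\beta$,
$\gamma$, $\delta$ that do not vanish identically. Its integrated counting
function is $S(r,w)$. All poles of $w$ lie in $\Phi$: at a pole of order $n$
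elsewhere, the left side $w^2(w'/w)'$ of Eq.~\eqref{he} would have a pole of
order $2n+2$, and the right side one of order at most $n+1$.

For $r\ge1$ put $\mu(r,f)=m(r,f)+N_\Phi(r,f)$, where $N_\Phi$ counts, with
multiplicity, only the poles in $\Phi$. As with $T$, both $\mu(r,f_1+f_2)$ and
$\mu(r,f_1f_2)$ are at most $\mu(r,f_1)+\mu(r,f_2)+\log2$, and
$\mu(r,f^2)=2\mu(r,f)$. Moreover $\mu(r,f)\le T(r,f)$, with equality if all
poles of $f$ lie in $\Phi$. As the poles of $w'/w$ and $w''/w$ are at most
double, the Lemma on the Logarithmic Derivative gives
\begin{equation}
\label{lld}
\mu(r,w'/w)+\mu(r,w''/w)=S(r,w).
\end{equation}

We claim that {\em if $\gamma\equiv0$, then $\beta\equiv0$ and
$\alpha\not\equiv0$}. Indeed, in that event $(v/w)'=\delta/w$, and
$\delta\not\equiv0$ because $v/w$ is non-constant by \eqref{indep}. Also
$w'/w\notin\cS$ by \eqref{indep}, so Eq.~\eqref{lld} shows that $w$ has a zero
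$z_0\notin\Phi$, of order $n$ say. There $(v/w)'$ has a pole of order $n$, so
$n\ge2$ and $v/w$ has a pole of order $n-1$. Thus $w'$ and $v$ both vanish at
$z_0$, and hence so does $\beta$. Since $z_0\notin\Phi$, we get $\beta\equiv0$
and $\alpha=\delta\not\equiv0$.

We may therefore define a small function $A$, with no poles outside $\Phi$, by
$$
A=\frac{\beta\delta-\gamma'}\gamma\quad\mbox{if }\gamma\not\equiv0,
\qquad
A=-\frac{2\alpha'}\alpha\quad\mbox{if }\gamma\equiv0.
$$
Either way $\gamma'+A\gamma=\beta\delta$. The operator ${\rm d}/{\rm d}z+A$
thus sends the right side of Eq.~\eqref{wronskian} to
$(\delta'+A\delta)w+\delta v$, while it sends the left side to
$w(v''+Av')-v(w''+Aw')$. Hence
\begin{equation}
\label{factor}
w\,(v''+Av'-\delta'-A\delta)=v\,(w''+Aw'+\delta).
\end{equation}
So there is a meromorphic function $g$ such that
\begin{equation}
\label{pair}
gw=w''+Aw'+\delta,\qquad gv=v''+Av'-\delta'-A\delta.
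\end{equation}
Subtracting the second equation from the derivative of the first gives
\begin{equation}
\label{compat}
g'w-A'w'=B,\qquad\mbox{where }B=g\beta+A\alpha+2\alpha'+\beta''.
\end{equation}

Next we show that {\em $g$ is small}. Dividing Eq.~\eqref{he} by $w^2$, we
have
\begin{equation}
\label{reciprocal}
\frac\gamma{w^2}+\left(\alpha+\beta\frac{w'}w\right)\frac1w
=\frac{w''}w-\left(\frac{w'}w\right)^2.
\end{equation}
If $\gamma\not\equiv0$, Eqs.~\eqref{lld} and \eqref{reciprocal} give
$2\mu(r,1/w)\le\mu(r,1/w)+S(r,w)$. If $\gamma\equiv0$, the left side of
Eq.~\eqref{reciprocal} is just $\alpha/w$. In both cases $\mu(r,1/w)=S(r,w)$,
and so $\mu(r,g)=S(r,w)$ by the first of Eqs.~\eqref{pair}. It remains to see
that $g$ has no poles outside $\Phi$. If $\gamma\not\equiv0$, this follows
from Eqs.~\eqref{pair}, because by Eq.~\eqref{wronskian} $w$ and $v$ have no
common zero outside $\Phi$. If $\gamma\equiv0$, then $B\equiv0$, so
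$g'=A'w'/w$ has at most simple poles outside $\Phi$; being a derivative, it
has none. Thus $T(r,g)=\mu(r,g)=S(r,w)$.

Now \eqref{indep} applies to Eq.~\eqref{compat} and shows that {\em $A$ and
$g$ are constants and $B\equiv0$}. Choose a constant $k$ with
$k^2=g+A^2/4$, and put
$$
p=\frac{A\beta}4-\frac{\beta'}2-\alpha,\qquad
q=\frac{\beta^2}4-\gamma,\qquad
x=k^2w+p,\qquad
y=w'+\frac{Aw+\beta}2.
$$
Then $p,q\in\cS$, whereas $y\notin\cS$ by \eqref{indep}. Using Eq.~\eqref{he}
and then $w''+Aw'=gw-\delta$, we find
\begin{equation}
\label{square}
y^2=w(w''+Aw'-\alpha)-\gamma+\tfrac14(Aw+\beta)^2=k^2w^2+2pw+q.
\end{equation}
Furthermore,
\begin{equation}
\label{system}
y'+\tfrac12Ay=x,\qquad x'+\tfrac12Ax=k^2y.
\end{equation}
The first of these equations restates $w''+Aw'=gw-\delta$. The second follows
from $w'+\frac12Aw=y-\frac12\beta$, $p'+\frac12Ap=\frac12(k^2\beta-B)$ and
$B\equiv0$.

\medskip

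\noindent{\bf Case 2a:} $k\ne0$.\\
By Eqs.~\eqref{system}, $x\pm ky=C_\pm\e^{(-A/2\pm k)z}$ with constants
$C_\pm$. By \eqref{indep} neither function is small, so in particular
$C_\pm\ne0$. Their product, however, is small, since by Eq.~\eqref{square}
$$
C_+C_-\e^{-Az}=x^2-k^2y^2=p^2-k^2q.
$$
If $A\ne0$, then $|A|r/\pi=T(r,\e^{-Az})=S(r,w)$, which would make $x\pm ky$
small as well. Hence $A=0$, $g=k^2$ and $p=-\frac12(\beta'+2\alpha)$. Let
$k_2$ be either square root of the non-zero constant $(p^2-k^2q)/k^4$. Then
$C_\pm=k^2k_2\e^{\pm c}$ for some constant $c$, and
$$
w=\frac{x-p}{k^2}=k_2\cosh(kz+c)+\frac{\beta'+2\alpha}{2k^2}.
$$
If $\gamma\not\equiv0$, this is part \ref{concE}(a) with $k_1=k$, the
condition $k_1^2\beta+\beta''+2\alpha'=0$ being $B\equiv0$. If
$\gamma\equiv0$, then $\beta\equiv0$, and $A=0$ says that $\alpha$ is
constant. We may then take $k_2=\alpha/k^2$, obtaining the first solution in
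part \ref{concA}.

\medskip

\noindent{\bf Case 2b:} $k=0$.\\
Here $x=p$, and $p\not\equiv0$ because otherwise $y^2=q$ would make $y$ small.
Eqs.~\eqref{system} give $(y/p)'=1$, so $y=(z+c)p$ for some constant $c$.
Therefore $z\notin\cS$. But $T(r,z)=\log r=O(T(r,f))$ for every non-constant
meromorphic $f$, so all small functions are constant. Now $p'+\frac12Ap=0$
gives $A=0$, whence $\alpha=-p\ne0$, and $\gamma'+A\gamma=\beta\delta$ gives
$\beta=0$. Eq.~\eqref{square} becomes $\alpha^2(z+c)^2=-2\alpha w-\gamma$,
that is,
$$
w=-\frac\alpha2(z+c)^2-\frac\gamma{2\alpha}.
$$
This is part \ref{concE}(c) if $\gamma\ne0$, and the second solution in part
\ref{concA} if $\gamma=0$. The proof is complete. \hfill$\Box$

\section{Discussion}
The three final cases correspond to the curve on which the point $(w,w')$ lies
over the field $\cS$. It is a line in Case 1, while the conic \eqref{square}
is a hyperbola in Case 2a and a parabola in Case 2b. In \cite{hw}, parts
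\ref{concE}(b), \ref{concE}(d) and \ref{concE}(e) arise when this conic
degenerates into lines. The solutions listed there satisfy first-order linear
equations with small coefficients, so Case 1 places them in part \ref{concD}.

This also explains why the Hayman--Miles theorem can be avoided. It enters
\cite{hw} in one of the degenerate cases, where $w$ is expressed through a
primitive of a small function and the growth of that primitive has to be
bounded. In the present proof such primitives occur only in Case 1, where
substitution into Eq.~\eqref{he} already yields the constraints on the
coefficients and no bound on the primitive is required.

\end{document}
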